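\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption (H)}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathscr C}\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}\newcommand{\cA}{\mathcal A}\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\mathrm d}\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}\newcommand{\Sym}{\operatorname{Sym}}

\title{\textbf{The lifetime of Sasamoto--Spohn type\\ discretizations of the KPZ equation}}
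\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gubinelli and Perkowski proved that a large class of lattice discretizations of the
stochastic Burgers equation converges on bounded time intervals, and they left open
whether these models explode. Under exactly their assumptions we show that a model
with $N$ sites survives until time $e^{cN}$ with high probability, and that its
convergence to the continuous solution driven by the same noise is uniform over this
time span. The lattice model need not have an invariant measure, a conserved energy
or a comparison principle.

The horizon is optimal up to the value of $c$. The simplest finite difference scheme
explodes almost surely, and the expected time that it spends at amplitudes compatible
with the continuum limit is at most $e^{CN}$.
\end{abstract}

\tableofcontents

\section{Introduction}

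The slope $u=\D h$ of a solution to the periodic Kardar--Parisi--Zhang equation solves
the stochastic Burgers equation
\[
 \partial_tu=\Delta u+\D u^2+\D\xi,\qquad t\geqslant0,\quad x\in\T=\R/2\pi\Z,
\]
where $\xi$ is a space-time white noise. It can be solved by the Cole--Hopf
transform~\cite{BG} or pathwise~\cite{Hai,GP}. Its long time behavior is well
understood. Solutions exist globally (see~\cite{GP}, and~\cite{SSt} for the
generalized equation), the white noise is invariant, and solutions with the same
spatial average synchronize~\cite{Ros}.

Much less is known about the long time behavior of its discretizations. The model of
Sasamoto and Spohn~\cite{SS} is designed to preserve a Gaussian measure, and its
stationary version was treated in~\cite{GJ,JM}. A generic finite difference scheme has
no such structure, and numerical instabilities of the conventional schemes have been
reported for a long time~\cite{DDK,NB}. Nevertheless Gubinelli and
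Perkowski~\cite[Theorem~8.2]{GP} showed that every scheme in a large class converges,
up to a transport term in the limit equation. They formulate the result with a
cemetery state, because they cannot rule out explosion on a fixed lattice. Later work
covers fully discrete schemes~\cite{CM} and more general
nonlinearities~\cite{HQ,Yang}, and the sharp rate for mollified noise was found
in~\cite{GHS}. All these approximation results concern a fixed time interval. Error
bounds that are uniform in time exist for non-singular equations, see for
example~\cite{HOS}. We know of none for the schemes of~\cite{GP}.

The aim of this paper is to find out for how long these schemes can be trusted. In
Section~\ref{sec:results} we state the answer. With $N$ lattice sites the convergence
theorem of~\cite{GP} holds uniformly up to time $e^{cN}$, with no additional
assumption, and in general it fails by time $e^{CN}$. In particular every scheme
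relaxes to the white noise and stays there for an exponentially long time, even if it
has no invariant measure.

Sections~\ref{sec:measure} and~\ref{sec:apriori} contain the main work. We construct a
perturbation of a Gaussian measure that is almost invariant for the lattice dynamics,
with a defect of the order of the spectral gap. The bound on the defect holds even for
fields whose Gaussian probability is $e^{-cN}$. The approach is a relative of Yau's
entropy method~\cite{Yau} in the quantitative form of Jara and Menezes~\cite{JMe}. We
borrow from~\cite{GJMM} the use of a logarithmic Sobolev inequality to make such bounds
uniform in time, and from~\cite{BD} the idea of improving the reference measure by
correlation terms. Functional inequalities were also applied to a perturbed KPZ
equation in~\cite{GK}. What is specific here is that the correction is non-Gaussian,
is needed to second order, and must be controlled on a large deviation scale.

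In Section~\ref{sec:long} we deduce the long time result. The finite time theorem
of~\cite{GP} and the synchronization theorem of~\cite{Ros} enter there as inputs.
Section~\ref{sec:explosion} is devoted to explosion, and Appendix~\ref{app} contains
the estimates on Fourier symbols.

\section{Lattice models and main results}\label{sec:results}

\subsection{Notation and conventions}

As in~\cite{GP}, $N$ is odd, $\eps=2\pi/N$ and $\T_N=\eps\Z/2\pi\Z$. We identify a
function on $\T_N$ with its trigonometric interpolation of degree less than $N/2$. We
write $\CC^\alpha=B^\alpha_{\infty,\infty}(\T)$, and $\bar a$ for the spatial average
of $a$. On $\Z_N=\Z/N\Z$ the norms $\|\cdot\|_p$ and the scalar product refer to the
counting measure. The notation $a\lesssim b$ means $a\leqslant Cb$ with $C$ independent
of $N$.

On a torus, $\A$ is the algebra of absolutely convergent Fourier series, and $\A^1$ is
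the subalgebra of functions whose Fourier coefficients have a finite first moment. In
one dimension $C^1\subset\A$ and $C^2\subset\A^1$.

\subsection{Statement of the results}

Given measures $\varpi,\nu$ on $\Z$ and $\mu$ on $\Z^2$, set
\begin{gather*}
 \Delta_Na(x)=\eps^{-2}\int a(x+\eps y)\,\varpi(\dd y),\qquad
 \D_Na(x)=\eps^{-1}\int a(x+\eps y)\,\nu(\dd y),\\
 B_N(a,a')(x)=\int a(x+\eps y)\,a'(x+\eps z)\,\mu(\dd y,\dd z).
\end{gather*}
We always work under the hypotheses (H$_f$), (H$_g$), (H$_h$) of~\cite{GP}, which read
as follows.

\begin{assumption}
The signed measure $\varpi$ is symmetric, with mass zero, finite fourth moment and
$\int y^2\varpi(\dd y)=2$. The function $\omega(k)=-\int e^{\ii ky}\varpi(\dd y)$
satisfies $\omega(k)\gtrsim k^2$ on $[-\pi,\pi]$. The signed measure $\nu$ has mass
zero, finite second moment and $\int y\,\nu(\dd y)=1$. The probability measure $\mu$
has a finite first moment and is invariant under exchanging the two coordinates.
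\end{assumption}

The lattice model is
\begin{equation}\label{eq:lattice}
 \dd u_N=\Delta_Nu_N\,\dd t+\D_NB_N(u_N,u_N)\,\dd t+\eps^{-1/2}\D_N\dd W_N,
 \qquad u_N(0)=u_0^N.
\end{equation}
Here $W_N$ is the standard Brownian motion in $\R^{\T_N}$ for which
$\eps^{-1/2}\partial_tW_N$ is the projection of $\xi$ on the Fourier modes $|k|<N/2$.
Let $T_N^*$ be the explosion time. From $T_N^*$ on, all norms involving $u_N$ are
declared infinite. The limit equation is
\begin{equation}\label{eq:sbe}
 \partial_tu=\Delta u+\D u^2+4c_*\D u+\D\xi,\qquad u(0)=u_0,
\end{equation}
where $c_*=c_*(\varpi,\nu,\mu)$ is the constant of~\cite[Theorem~8.2]{GP}. For
$\beta\in(1/2,1)$ it has a global paracontrolled solution that depends continuously on
$u_0\in\CC^{-\beta}$. We recall the convergence theorem in the coupled form that is
obtained in its proof.

\begin{theorem}[{\cite[Theorems 8.2 and 8.17, Remark 8.18]{GP}}]\label{thm:GP}
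Let $\beta\in(1/2,1)$, let $(u_0^N)$ and $u_0$ be independent of $\xi$, and assume that
$u_0^N\to u_0$ in probability in $\CC^{-\beta}$. Then for all $T>0$ we have
$\sup_{t\leqslant T}\|u_N(t)-u(t)\|_{\CC^{-\beta}}\to0$ in probability.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
There exists $c>0$, depending only on $\varpi,\nu,\mu$, such that in the setting of
Theorem~\ref{thm:GP} we have $\P(T_N^*>e^{cN})\to1$, and for all $T,\alpha>0$
\begin{equation}\label{eq:main}
 \lim_{N\to\infty}\ \sup_{0\leqslant t\leqslant e^{cN}}\
 \P\Big(\sup_{t'\in[t,t+T]}\|u_N(t')-u(t')\|_{\CC^{-\beta}}>\alpha\Big)=0.
\end{equation}
If the outer supremum is restricted to $t\geqslant1$, then $\beta$ can be replaced
in~\eqref{eq:main} by any $\beta'>1/2$.
\end{theorem}

\begin{corollary}\label{cor}
If $t_N\to\infty$ and $t_N\leqslant e^{cN}$, then for all $\beta'>1/2$ the field
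$u_N(t_N)$ converges in law in $\CC^{-\beta'}$ to $\bar u_0+2^{-1/2}\zeta$, where
$\zeta$ is an independent space white noise with its zero mode removed.
\end{corollary}

The next theorem shows that the horizon cannot be improved within this class.

\begin{theorem}\label{thm:explosion}
Let $\Delta_N$ be the nearest neighbor Laplacian,
$\D_Na(x)=\eps^{-1}(a(x)-a(x-\eps))$, and let $B_N$ be the pointwise product. There
exists $C>0$ such that for all odd $N\geqslant5$ and all initial conditions
\[
 \P(T_N^*<\infty)=1,\qquad
 \E\int_0^{T_N^*}\one\big\{\max_{\T_N}|u_N(t)|\leqslant N\big\}\,\dd t\leqslant e^{CN}.
\]
In the setting of Theorem~\ref{thm:GP}, the average of
$\P(\|u_N(t)-u(t)\|_{\CC^{-\beta}}\leqslant1)$ over $t\in[0,e^{2CN}]$ tends to $0$.
Thus~\eqref{eq:main} is false for $c=2C$.
\end{theorem}

\begin{remark}
We do not identify the optimal $c$, and we do not prove that $T_N^*$ itself is at most
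$e^{CN}$. Our argument leaves open a longer stay at amplitudes above $N$ before the
explosion. Note also that in~\eqref{eq:main} the supremum over $t$ is outside the
probability.
\end{remark}

\subsection{The strategy}

Put $\lambda=\sqrt{\eps/2}=\sqrt{\pi/N}$ and $v(s,x)=2\lambda u_N(\eps^2s,\eps x)$ for
$x\in\Z_N$. Write $-\Omega,\mathsf D,\mathsf B$ for $\Delta_N,\D_N,B_N$ on the unit
lattice. Then for a standard Brownian motion $W$
\[
 \dd v=-\Omega v\,\dd s+\lambda\mathsf D\mathsf B(v,v)\,\dd s+\sqrt2\,\mathsf D\,\dd W.
\]
We change variables so that the linear part preserves the standard Gaussian measure.
Let $d(k)=e^{\ii k}-1$ and $q=(\omega/|d|^2)^{1/2}$. Since $\omega\in C^4$, the
function $q$ is $C^2$, even and positive, with $q(0)=1$. Let $\sigma$ be the
convolution with symbol $\hat\sigma=dq$, so that $\sigma\sigma^*=\Omega$. Then
$\mathsf D=r\sigma$ for a convolution $r$ with $\hat r\in\A^1$ and $\hat r(0)=1$. We
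write $\sigma^{-1}$ for the inverse of $\sigma$ on the nonzero modes, extended by zero.

Since $\hat r$ may have zeros, fix a smooth even $\phi$ which equals $1$ near $0$ and is
supported in $\{\hat r\ne0\}$, and let $\check r$ have the symbol $\phi/\hat r\in\A$.
Define $\eta$ by
\begin{equation}\label{eq:eta}
 \dd\eta=-\Omega\eta\,\dd s+\lambda\sigma\mathsf B(v,v)\,\dd s+\sqrt2\,\sigma\,\dd W,
 \qquad\eta(0)=\check rv(0).
\end{equation}
Then for some $c'>0$
\begin{equation}\label{eq:w}
 v=r\eta+w,\qquad w(s)=e^{-s\Omega}(1-\phi)v(0),\qquad
 \|w(s)\|_2\leqslant e^{-c's}\|v(0)\|_2.
\end{equation}
The process $\eta$ stays in the hyperplane $E_m=\{\sum_x\eta_x=m\sqrt N\}$ with
$m=2\sqrt\pi\,\bar u_0^N$. Let $\gamma$ be the standard Gaussian measure on $\R^{\Z_N}$,
and let $\gamma_m$ be its conditioning on $E_m$. With $\nabla$ the gradient in $\eta$,
set
\[
 \partial_x=(\sigma^*\nabla)_x,\qquad \partial_x^*=-\partial_x+(\sigma^*\eta)_x,\qquad
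 \partial^*V=\sum_x\partial_x^*V_x,\qquad F(\eta)=\mathsf B(r\eta,r\eta).
\]
The $\partial_x$ are tangent to $E_m$, and $\partial_x^*$ is the adjoint of
$\partial_x$ under both $\gamma$ and $\gamma_m$. Up to the effect of $w$, the generator
of $\eta$ is
\[
 L=-\partial^*\partial+\lambda\langle F,\partial\rangle.
\]
Because $\sum_x\partial_x=0$, vector fields that do not depend on $x$ play no role. We
write $\equiv$ for equality up to such a field.

We will construct a measure $\Gamma=e^\Phi\gamma_m$ and a decomposition
$\lambda F\equiv\partial\Phi+J+R$ in which $J$ is divergence free for $\Gamma$. The
squared $L^2(\Gamma)$ norm of the density of $\eta$ then grows at a rate of about
$\|R\|_2^2$, while the dissipation acts at rate $N^{-2}$. If $\Phi$ removes $n$ orders
in $\lambda$, we expect $\|R\|_2^2\simeq\lambda^{2n+2}N\simeq N^{-n}$. So we need
$n=2$.

\section{The reference measure}\label{sec:measure}

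\subsection{Kernels}

A \emph{kernel of order $n$} is a function $K$ on $\Z_N^{n+1}$ that is invariant under
simultaneous translations. Its norms $\|K\|_p$ are computed with one variable frozen.
Its symbol is $\hat K(k)=\sum K(0,x_1,\dots,x_n)e^{\ii(k_1x_1+\dots+k_nx_n)}$, defined
at the lattice points $k_l\in\eps\Z$ of
\[
 \Sigma_n=\{k\in\T^{n+1}:k_0+\dots+k_n=0\}.
\]
If $\hat K$ is the restriction of a function in $\A(\Sigma_n)$, then $\|K\|_1$ is at
most the $\A$ norm of that function. Using Wick products with respect to $\gamma$, a
kernel defines a vector field indexed by $x_0$, a matrix indexed by $x_0,x_1$, and a
scalar:
\[
 \sum_{x_1,\dots,x_n}K\,{:}\eta_{x_1}\cdots\eta_{x_n}{:}\,,\qquad
 \sum_{x_2,\dots,x_n}K\,{:}\eta_{x_2}\cdots\eta_{x_n}{:}\,,\qquad
 \sum_{x_0,\dots,x_n}K\,{:}\eta_{x_0}\cdots\eta_{x_n}{:}\,.
\]
The kernels of scalars are taken symmetric, and $\Sym$ denotes symmetrization in all
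variables. For a scalar $G$ and a vector field $V$, the symbols of $\nabla G$,
$\partial G$ and $\partial^*V$ are
\[
 (n+1)\hat G,\qquad(n+1)\hat\sigma(k_0)\hat G,\qquad\Sym[\hat\sigma(-k_0)\hat V].
\]
We put $\Lambda(k)=\sum_{l=0}^n\omega(k_l)\simeq|k|^2$, where $|k|=\max_l|k_l|$.
Quotients by $\Lambda$ are set to zero at $k=0$.

Fix a smooth even function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and
is supported in $[-1,1]$. Let $\chi_0=1$, $\chi_j(k)=\prod_l\chi(2^jk_l)$ for
$j\geqslant1$, and $\rho_j=\chi_j-\chi_{j+1}$. On the lattice only
$j\leqslant\log_2N$ matters. By rescaling Bernstein's embedding $H^2\subset\A$, for
$n\leqslant3$ we have
\begin{equation}\label{eq:bern}
 |\nabla^l\psi(k)|\lesssim|k|^{\theta-l}\ \text{ for }l\leqslant2
 \qquad\Longrightarrow\qquad\|\rho_j\psi\|_\A\lesssim2^{-j\theta}.
\end{equation}
For $n=1$ it suffices to have $l\leqslant1$.

A kernel, or rather a family of kernels indexed by $N$, is called \emph{tame} if
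$\sup|\hat K|\lesssim1$ and $\|K\|_1\leqslant N^{o(1)}$. It is \emph{regular} if in
addition $\|K\|_p\lesssim_p1$ for every $p>1$. By Young's inequality both classes are
stable under multiplication of symbols. A vector field or matrix has \emph{type $n$} if
it is a sum of terms with tame kernels of order at most $n$, and the kernel of order
$n$ is regular. A contraction, that is identifying two variables and summing over them,
increases neither $\|K\|_1$ nor $\sup|\hat K|$. So the type is the same for Wick
products and for ordinary products.

\begin{lemma}\label{lem:hodge}
Let $V$ be a vector field of type $n\in\{2,3\}$. There are a polynomial $G$ and an
antisymmetric polynomial matrix $\cA$ with
\[
 V\equiv\partial G+\partial^*\cA,\qquad(\partial^*\cA)_x=\sum_y\partial_y^*\cA_{xy}.
\]
The symbols of $G$ are those of $\partial^*V$ divided by $\Lambda$, and the matrix
$\cM=\cA\sigma^*$ has type $n$. Moreover:
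\begin{enumerate}
\item[(a)] If $Z$ is a vector field of type $n'\geqslant1$, then $\cM Z$ has type
$n+n'-1$.
\item[(b)] If the symbols of $Z$ are bounded by
$C\prod_{l\geqslant1}(|k_l|\vee\eps)^{-1/3}$, then
$\int\|\cM Z\|_2^2\,\dd\gamma_m\lesssim N$, locally uniformly in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $Y\mapsto(\partial^*\partial Y_x+(\Omega Y)_x)_x$ multiplies symbols by
$\Lambda$. Let $Y$ have the symbols $\hat V/\Lambda$, so that it is mapped to a field
$\equiv V$. Put $G=\partial^*Y$ and $\cA_{xy}=\partial_yY_x-\partial_xY_y$. Since
$[\partial_x,\partial_y^*]=\Omega_{xy}$, we get
$\partial_xG+(\partial^*\cA)_x=\partial^*\partial Y_x+(\Omega Y)_x$, as required.

The kernels of $\cM$ arise from those of $V$ by permuting variables and applying
multipliers $\hat\sigma(\pm k_l)\hat\sigma(\pm k_{l'})/\Lambda$. By~\eqref{eq:bern} the
$j$-th dyadic piece of such a multiplier has a kernel that is $O(1)$ in $\ell^1$. By
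the size of its support, this kernel is $O(2^{-j})$ in $\ell^\infty$. Interpolating and
summing over $j$, we see that the multiplier is regular.

By the product formula for Wick polynomials, the kernels of $\cM Z$ are obtained by
gluing a kernel of $\cM$ to a kernel of $Z$ and then contracting variables of the first
with variables of the second. The glued symbol is the product of the two symbols. The
glued kernel is the convolution of the two kernels, after embedding each of them
injectively in the common lattice. This proves (a).

In (b), a contraction averages the symbol over one of the frequencies $k_l$ of $Z$.
Since $N^{-1}\sum_k(|k|\vee\eps)^{-2/3}\lesssim1$, Parseval's identity gives
$\int\|\cM Z\|_2^2\,\dd\gamma\lesssim N$. The integral with respect to $\gamma_m$ is a
nonnegative polynomial in $m$ of bounded degree, and its Gaussian average over $m$ is
the integral with respect to $\gamma$. The claim follows from the equivalence of norms
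on polynomials of bounded degree.
\end{proof}

\subsection{Decomposition of the drift}

Up to $\equiv$, the field $F$ is a Wick polynomial of order two with the symbol
$b(k_1,k_2)=\hat\mu(k_1,k_2)\hat r(k_1)\hat r(k_2)$, where $\hat\mu$ is the
characteristic function of $\mu$. We have $b\in\A^1$ and $b(0)=1$. We apply
Lemma~\ref{lem:hodge} twice:
\begin{equation}\label{eq:twice}
 F\equiv\partial G_1+\partial^*\cA_1,\qquad
 \cM_1\nabla G_1\equiv\partial G_2+\partial^*\cA_2,\qquad\cM_l=\cA_l\sigma^*.
\end{equation}
The second application is justified by part (a) of the next lemma, which is proved in
Appendix~\ref{app}. The matrices $\cM_1$ and $\cM_2$ have types $2$ and $3$, and hence
degrees $1$ and $2$ in $\eta$.

\begin{lemma}\label{lem:symbols}
(a) $G_1$ is a cubic Wick polynomial whose kernel is bounded in $\ell^1$.

(b) $G_2$ is the sum of a quartic and a quadratic Wick polynomial, with symbols $g_4$
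and $g_2$. There is a summable sequence $(\tau_j)$, independent of $N$, with
$\|\rho_jg_4\|_\A\leqslant2^j\tau_j$. Moreover $|g_2(k)|\lesssim\log(10/|k|)$, and the
kernel of $g_2$ is $O(\log^2N)$ in $\ell^1$.
\end{lemma}

In particular $|g_4(k)|\lesssim1/|k|$, so Lemma~\ref{lem:hodge}(b) applies to
$Z=\nabla G_1$ and to $Z=\nabla G_2$. The singularity of $g_4$ makes $G_2$ too large on
atypical fields, so we truncate it scale by scale.

Let $S_0$ be the identity, and for $j\geqslant1$ let $S_j$ have the symbol
$\chi(2^{j-1}k)$. For $2^j\leqslant N$ we have
\begin{equation}\label{eq:S}
 \|S_j\one_x\|_1\lesssim1,\qquad\|S_j\one_x\|_2^2\lesssim2^{-j},\qquad
 \|\sigma^*S_j\|_{2\to2}\lesssim2^{-j}.
\end{equation}
Let $P_j$ be the homogeneous quartic polynomial, with ordinary products, whose symbol
is $\rho_jg_4$. Its kernel is invariant under $S_j$ in each variable, so
$P_j(\eta)=P_j(S_j\eta)$. When we undo the Wick ordering we may therefore contract with
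$S_j^2$, whose entries are $O(2^{-j})$. The resulting quadratic kernel is $O(\tau_j)$
in $\ell^1$. Up to a constant we thus have $G_2=Q+\sum_jP_j$, where $Q$ is a quadratic
form whose kernel is $O(\log^2N)$ in $\ell^1$.

Define the thresholds and the excesses
\[
 \theta_0=\log^2N,\qquad\theta_j=2^{-j/2}\log^5N\quad(j\geqslant1),\qquad
 \Xi_j=\|S_j\eta\|_\infty\,\one\{\|S_j\eta\|_\infty>\theta_j\}.
\]
Fix a smooth function $T\colon\R\to\R$ with $T(t)=t$ on $[-1,1]$, with $|T'|\leqslant1$,
and with $T$ and $T''$ bounded. Let $T_j=\theta_jT(\cdot/\theta_j)$ act coordinatewise,
and put $\tilde P_j(\eta)=P_j(T_j(S_j\eta))$. For $j_0\geqslant1$ set
\[
 P=\sum_{j\leqslant j_0}P_j,\qquad\tilde Q=Q+\sum_{j>j_0}\tilde P_j,\qquad
 \Phi=\lambda G_1+\lambda^2(P+\tilde Q),\qquad\Gamma=e^\Phi\gamma_m.
\]
We have $\nabla\tilde P_j=S_j[T_j'(S_j\eta)\,(\nabla P_j)(T_j(S_j\eta))]$. This field is
bounded in $\ell^\infty$ by $C2^j\tau_j\theta_j^3$, and it is Lipschitz in $\ell^2$ with
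constant $C2^j\tau_j\theta_j^2$. Hence
\begin{equation}\label{eq:Q}
 \|\nabla\tilde Q\|_p\leqslant N^{o(1)}\big\|1+|\eta|\big\|_p\quad(p=2,\infty),\qquad
 \operatorname{Lip}_{\ell^2}(\nabla\tilde Q)\leqslant N^{o(1)}.
\end{equation}
Moreover $\partial(P_j-\tilde P_j)$ vanishes if $\Xi_j=0$. By the last bound
in~\eqref{eq:S}, in all cases
\begin{equation}\label{eq:trunc}
 \|\partial(P_j-\tilde P_j)\|_2\lesssim\tau_j\,\Xi_j^2\,\|\eta\|_2.
\end{equation}

Let $\cA=\lambda\cA_1+\lambda^2\cA_2$ and $J=\partial^*\cA-\cA\,\partial\Phi$. Then $J$
is the $\Gamma$-divergence of an antisymmetric matrix, so that
$\int\langle J,\partial\varphi\rangle\,\dd\Gamma=0$ for all test functions $\varphi$.
From~\eqref{eq:twice} we obtain
\begin{equation}\label{eq:dec}
 \lambda F\equiv\partial\Phi+J+R,\qquad R=R^0+R^1,
\end{equation}
where
\begin{align*}
 R^0&=\lambda^2\sum_{j>j_0}\partial(P_j-\tilde P_j),\\
 R^1&=\lambda^3(\cM_1\nabla P+\cM_2\nabla G_1)+\lambda^4\cM_2\nabla P
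      +(\lambda^3\cM_1+\lambda^4\cM_2)\nabla\tilde Q.
\end{align*}

\section{A priori estimates}\label{sec:apriori}

All estimates in this section take place on the convex set
\[
 \cO=\{\eta:\|\eta\|_2<4\sqrt N,\ \lambda\|\eta\|_\infty<\delta\}.
\]
The parameters are chosen in the following order: $j_0$ large, then $\delta$ small,
then $N$ large. The choice of $j_0$ and $\delta$ will depend only on the scheme, and
all statements are locally uniform in $m$. We write $C_0$ for constants that depend
only on the scheme, and in particular not on $j_0,\delta,m$. We add a constant to
$\Phi$ so that $\int_\cO\Phi\,\dd\gamma_m=0$.

The kernel of $P$ is bounded in $\ell^1$ in terms of $j_0$. So for small $\delta$,
Lemma~\ref{lem:symbols}(a) and~\eqref{eq:Q} give
\begin{equation}\label{eq:grad}
 \|\nabla\Phi\|_p\leqslant C_0\lambda\|1+\eta^2\|_p\quad\text{on }2\cO,
 \qquad p=2,\infty.
\end{equation}

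\subsection{Entropy estimates}

\begin{lemma}\label{lem:exp}
We have $\int_\cO e^{2|\Phi|}\,\dd\gamma_m\lesssim1$.
\end{lemma}

\begin{proof}
The function $\psi_0(\eta)=\|\min(\lambda\eta^2,2\delta|\eta|)\|_2$ is
$4\delta$-Lipschitz and satisfies $\int\psi_0^2\,\dd\gamma_m\lesssim1$.
By~\eqref{eq:grad} we have $\|\nabla\Phi\|_2\leqslant C_0(1+\psi_0)$ on $2\cO$.

We use the rotation argument of Maurey and Pisier~\cite{Pis}. Let $\eta,\eta'$ be
independent with law $\gamma_m$, and let
$\eta_t=\bar\eta+(\eta-\bar\eta)\cos t+(\eta'-\bar\eta)\sin t$ for $t\in[0,\pi/2]$.
Then $\eta_t$ has the law $\gamma_m$ and is independent of $\dot\eta_t$, which has the
law $\gamma_0$. If $\eta,\eta'\in\cO$, then $\eta_t\in2\cO$. Jensen's inequality in $t$
gives
\[
 \iint_{\cO\times\cO}e^{2(\Phi(\eta')-\Phi(\eta))}\,\dd\gamma_m\dd\gamma_m
 \leqslant\int_{2\cO}e^{\pi^2\|\nabla\Phi\|_2^2/2}\,\dd\gamma_m.
\]
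For small $\delta$ the right hand side is bounded, by Gaussian concentration for
$\psi_0$. Since $\gamma_m(\cO)\to1$, it remains to apply Jensen's inequality in either
variable.
\end{proof}

For the rest of the section let $f\in C_c^\infty(\cO\cap E_m)$ with
$\int f^2\,\dd\Gamma=1$. We write $\E_f$ for the expectation under $f^2\Gamma$, $H$ for
the relative entropy of $f^2\Gamma$ with respect to $\gamma_m$, and
$\cD=\cD(f)=\int\|\partial f\|_2^2\,\dd\Gamma$.

We need two classical facts. Let $(\eta,\eta')$ be the optimal coupling of $f^2\Gamma$
and $\gamma_m$ for the quadratic cost. Talagrand's inequality~\cite{Tal} and the
inequality behind the HWI bound~\cite{OV,CE} state that
\begin{equation}\label{eq:hwi}
 \E\|\eta-\eta'\|_2^2\leqslant2H,\qquad
 H\leqslant\E\big\langle\nabla\log(f^2e^\Phi)(\eta),\eta-\eta'\big\rangle
 -\tfrac12\E\|\eta-\eta'\|_2^2.
\end{equation}
The first one implies, for every Lipschitz function $\psi$,
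\begin{equation}\label{eq:lip}
 \E_f\psi^2\leqslant2\int\psi^2\,\dd\gamma_m+4\operatorname{Lip}(\psi)^2H.
\end{equation}

\begin{lemma}\label{lem:lsi}
Both $H$ and $\int f^2\log f^2\,\dd\Gamma$ are $\lesssim1+N^2\cD$. If $f$ is supported
in $\{\|\sigma^{-1}\eta\|_2\leqslant KN\}$, then both are $\lesssim_K1+N\sqrt\cD$.
\end{lemma}

\begin{proof}
Since $\eta-\eta'\in E_0$, we have
$\langle\nabla f,\eta-\eta'\rangle=\langle\partial f,\sigma^{-1}(\eta-\eta')\rangle$.
So~\eqref{eq:hwi} and Young's inequality give
\[
 H\leqslant2\sqrt\cD\,\big(\E\|\sigma^{-1}(\eta-\eta')\|_2^2\big)^{1/2}
 +\tfrac12\E_f\|\nabla\Phi\|_2^2.
\]
By~\eqref{eq:lip} for $\psi_0$, the last term is at most $C+C_0\delta^2H$, and we absorb
$C_0\delta^2H$ on the left. The first expectation is always $\lesssim N^2H$, because
$\|\sigma^{-1}\|_{2\to2}\lesssim N$. Under the support condition it is
$\lesssim_KN^2$, because
$\E\|\sigma^{-1}\eta'\|_2^2=\sum_{k\neq0}\omega(k)^{-1}\lesssim N^2$. This proves both
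bounds on $H$. Finally, the entropy inequality and Lemma~\ref{lem:exp} yield
$\int f^2\log f^2\,\dd\Gamma=H-\E_f\Phi\leqslant2H+C$.
\end{proof}

\subsection{Large fields}

The next lemma is a stochastic counterpart of Agmon's inequality
$\|a-\bar a\|_\infty^4\lesssim\|a\|_2^2\|\sigma a\|_2^2$. It lets the Dirichlet form pay
for fields that exceed their Gaussian size.

\begin{lemma}\label{lem:agmon}
For all $0\leqslant j\leqslant\log_2N$ we have
$\E_f\Xi_j^4\leqslant C_0(N\cD+N^{-1})$.
\end{lemma}

\begin{proof}
In this proof the implicit constants depend only on the scheme. Let $\ell=2^j$ and
\[
 a(\eta)=\ell^{-1/2}\log\sum_x2\cosh\big(\ell^{1/2}(S_j\eta)_x\big),\qquad p=\nabla a.
\]
The function $a$ is convex, and $a\geqslant\|S_j\eta\|_\infty$. On $\cO$ we have
$a\leqslant5\sqrt N$. Moreover $p=S_jp'$ with $\|p'\|_1\leqslant1$. So
by~\eqref{eq:S} and convexity
\[
 \|p\|_1\lesssim1,\qquad\|p\|_2+\operatorname{tr}\nabla^2a\lesssim\ell^{-1/2},\qquad
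 \langle p,\eta\rangle\geqslant a-\ell^{-1/2}\log(2N).
\]
Consider the levels $\alpha=2^n\theta_j\leqslant5\sqrt N$ with $n\geqslant0$. For each
of them let $\Pi$ be the average over $n_\alpha=N\wedge\lceil C_1N/\alpha^2\rceil$
consecutive sites, and put
\[
 z=p-\Pi p,\qquad
 \varphi_\alpha=\exp\big(-\ell^{1/2}\operatorname{dist}(a,[\alpha,2\alpha])\big).
\]
On $\cO$ we have $\|\Pi^*\eta\|_\infty\leqslant4\sqrt{N/n_\alpha}$. If $n_\alpha=N$,
then even $\|\Pi^*\eta\|_\infty=|m|/\sqrt N=o(\alpha)$. So a large $C_1$ ensures
$|\langle\Pi p,\eta\rangle|\leqslant\alpha/8$.

The vector $\one_x-\Pi\one_x$ is the discrete gradient of a function that is bounded by
$1$ and supported on $n_\alpha$ sites. Hence $z=\sigma z'$ with
$\|z'\|_2^2\lesssim n_\alpha\lesssim N/\alpha^2$. Integration by parts on $E_m$ gives
\begin{equation}\label{eq:ibp}
 \E_f\big[\varphi_\alpha\langle z,\eta-\nabla\Phi\rangle
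 -\operatorname{div}(\varphi_\alpha z)\big]
 =2\int\varphi_\alpha f\,\langle z',\partial f\rangle\,\dd\Gamma.
\end{equation}
Since $\nabla^2a\geqslant0$, the bounds above give
$|\operatorname{div}(\varphi_\alpha z)|\lesssim\ell^{-1/2}\varphi_\alpha$.
By~\eqref{eq:grad},
\[
 |\langle z,\nabla\Phi\rangle|\lesssim\lambda(1+\|\eta\|_\infty^2)
 \lesssim\lambda\theta_0^2+\delta\,\Xi_0.
\]
The thresholds were chosen so that $\lambda\theta_0^2$ and $\ell^{-1/2}\log(2N)$ are
$o(\theta_j)$, uniformly in $j$. Thus on $\{a\geqslant\alpha/2\}$ the integrand on the
left of~\eqref{eq:ibp} is at least $\varphi_\alpha(\alpha/4-C_0\delta\,\Xi_0)$. On the
complement $\varphi_\alpha\leqslant\exp(-\frac12\log^2N)$, and all other factors are
polynomially bounded. With
$\cD_\alpha=\int\varphi_\alpha\|\partial f\|_2^2\,\dd\Gamma$ we obtain
\[
 \alpha\,\E_f\varphi_\alpha\lesssim\delta\,\E_f[\varphi_\alpha\Xi_0]
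 +\alpha^{-1}(N\cD_\alpha\,\E_f\varphi_\alpha)^{1/2}+N^{-10}.
\]
Multiply by $\alpha^3$ and use $\alpha^3\Xi_0\leqslant\alpha^4+\Xi_0^4$. For small
$\delta$ this gives
\[
 \alpha^4\,\E_f\varphi_\alpha\lesssim\delta\,\E_f[\varphi_\alpha\Xi_0^4]
 +N\cD_\alpha+N^{-8}.
\]
Now $\sum_\alpha\varphi_\alpha\lesssim1$ and
$\Xi_j^4\leqslant16\sum_\alpha\alpha^4\varphi_\alpha$. Therefore
$\E_f\Xi_j^4\lesssim\delta\,\E_f\Xi_0^4+N\cD+N^{-1}$. This proves the claim first for
$j=0$, and then for all $j$.
\end{proof}

\subsection{The remainder}

\begin{proposition}\label{prop:R}
We can choose $j_0$ and $\delta$, depending only on the scheme, such that for large $N$
\[
 \E_f\|R\|_2^2\leqslant\tfrac14\cD+CN^{-2}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:trunc} we have
$\|R^0\|_2\leqslant C_0\lambda\sum_{j>j_0}\tau_j\Xi_j^2$ on $\cO$. Minkowski's
inequality and Lemma~\ref{lem:agmon} give
\[
 \E_f\|R^0\|_2^2\leqslant C_0\Big(\sum_{j>j_0}\tau_j\Big)^2(\cD+N^{-2}).
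\]
We fix $j_0$ so that the prefactor is at most $1/16$.

Next we bound $R^1$ on $\{\Xi_0>0\}$, where
$1\leqslant\Xi_0=\|\eta\|_\infty\leqslant\delta/\lambda$. By Lemma~\ref{lem:hodge}(a),
the first two summands of $R^1$ have the form $\lambda^{n-1}V$ with $V$ of type $n=4$
and $n=5$. Write $V$ with ordinary products, and let $p=3n/2$. For fixed $\eta$,
consider the linear map that sends a kernel of order $n$ to its vector field. By
H\"older's inequality it has norm at most $\|\eta\|_p^n$, both from $\ell^1$ to
$\ell^{3/2}$ and from $\ell^{p/(p-1)}$ to $\ell^\infty$. By the Riesz--Thorin theorem
the same bound holds from $\ell^{\tilde p}$ to $\ell^2$ for some $\tilde p>1$. The top
kernel of $V$ is regular and the others are tame, so
\[
 \|V\|_2\leqslant C_{j_0}\,\Xi_0^{n-4/3}\|\eta\|_2^{4/3}+N^{o(1)}\,\Xi_0^{n-2}\sqrt N.
\]
Consequently
\[
 \lambda^{n-1}\|V\|_2\leqslant C_{j_0}\lambda^{-1}(\lambda\Xi_0)^{n-4/3}
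 +N^{o(1)}(\lambda\Xi_0)^{n-2}
 \leqslant\big(C_{j_0}\delta^{2/3}+o(1)\big)\lambda\,\Xi_0^2.
\]
Also $\|\cM_l\|_{2\to2}\leqslant N^{o(1)}\Xi_0^l$. Together with~\eqref{eq:Q}, this
bounds the last summand of $R^1$ by $N^{o(1)}\lambda^2\Xi_0=o(\lambda\Xi_0^2)$. For
small $\delta$, Lemma~\ref{lem:agmon} now gives
\[
 \E_f\big[\|R^1\|_2^2;\,\Xi_0>0\big]\leqslant\tfrac1{32}(\cD+N^{-2}).
\]

On $\{\Xi_0=0\}$ we have $\|R^1\|_2=\psi(\eta):=\|R^1(\eta^\circ)\|_2$, where
$\eta^\circ$ is the projection of $\eta$ on the cube
$\{\|\eta\|_\infty\leqslant\theta_0\}$. By tameness and~\eqref{eq:Q}, the function
$\psi$ is polynomially bounded and $\operatorname{Lip}(\psi)\leqslant\lambda^3N^{o(1)}$.
By~\eqref{eq:S}, all the $\Xi_j$ vanish outside a set whose $\gamma_m$-measure decays
faster than any power of $N$. Where they all vanish,
\[
 R^1=\lambda^3(\cM_1\nabla G_2+\cM_2\nabla G_1)+\lambda^4\cM_2\nabla G_2.
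\]
So Lemma~\ref{lem:hodge}(b) yields
$\int\psi^2\,\dd\gamma_m\lesssim\lambda^6N\lesssim N^{-2}$. From~\eqref{eq:lip} and
Lemma~\ref{lem:lsi} we get $\E_f\psi^2\lesssim N^{-2}+N^{-1+o(1)}\cD$. Adding the three
estimates completes the proof.
\end{proof}

By density, the bounds on $\int f^2\log f^2\,\dd\Gamma$ and on $\E_f\|R\|_2^2$ extend to
normalized $f\in H_0^1(\cO\cap E_m)$.

\section{Convergence on long time intervals}\label{sec:long}

In the first two subsections $u_0^N$ is deterministic with
$\|u_0^N\|_{\CC^{-\beta}}\leqslant M$. Then $m$ is bounded, and all estimates are
uniform over such initial conditions.

\subsection{The initial layer}

\begin{lemma}\label{lem:layer}
Let $s_1=N^\beta$ and $\kappa=(1-\beta)^2/4$. There is an event $\mathcal G$, determined
by $W|_{[0,2s_1]}$, with $\P(\mathcal G)\to1$ and with the following properties. On
$\mathcal G$ there is no explosion up to time $s=2s_1$, and the measure
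$\P(\eta(2s_1)\in\cdot\,,\mathcal G)$ has a $\gamma_m$-density bounded by
$\exp(N^{1-\kappa})\one_{\cO/2}$.
\end{lemma}

\begin{proof}
The discrete heat flow estimate~\cite[Lemma~8.11]{GP} says that
$\|e^{t\Delta_N}u_0^N\|_{L^\infty}\lesssim t^{-\beta/2}M$ for $t\leqslant1$. For
$t\leqslant\eps^2$ we use Bernstein's inequality instead. After rescaling we get, for
$s\leqslant3s_1$,
\[
 \|e^{-s\Omega}v(0)\|_\infty\lesssim N^{\beta-1/2}(1+s)^{-\beta/2}.
\]
By~\eqref{eq:bern} we also have $\|e^{-s\Omega}\|_{\infty\to\infty}\lesssim1$ and
$\|e^{-s\Omega}\sigma\|_{\infty\to\infty}\lesssim(1+s)^{-1/2}$; for the first bound
write $e^{-s\omega}=1+(e^{-s\omega}-1)$ in the region $|k|\leqslant s^{-1/2}$.

The stochastic convolution $X(s)=\sqrt2\int_0^se^{-(s-s')\Omega}\sigma\,\dd W(s')$ has
variance at most $1$ at each site, and its increments have variance $\lesssim|s-s'|$.
The entries of $e^{-s_1\Omega}X(s_1)$ have variance $\lesssim s_1^{-1/2}$. So with
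probability tending to $1$
\[
 \sup_{s\leqslant2s_1}\|X(s)\|_\infty\leqslant\log N,\qquad
 \|e^{-s_1\Omega}X(s_1)\|_\infty\leqslant N^{-\beta/4}\log N.
\]
Work on this event, and let $y(s)=N^{\beta-1/2}(1+s)^{-\beta/2}+\log N$. Suppose that
$\|v\|_\infty\leqslant Ky$ on $[0,s]$. Since $\beta<1$, the nonlinear terms in the mild
equations for $v$ and $\eta$ at time $s$ are then $\lesssim K^2\lambda(1+s)^{1/2}y(s)^2$.
But $\lambda(1+s)^{1/2}y(s)\to0$ uniformly in $s\leqslant2s_1$. A continuity argument
thus gives $\|v\|_\infty\lesssim y$ on $[0,2s_1]$. Since
$N^{\beta-1/2}s_1^{-\beta/2}=N^{-2\kappa}$, we conclude that on an event $\mathcal G'$
with $\P(\mathcal G')\to1$
\[
 \sup_{s\in[s_1,2s_1]}\|v(s)\|_\infty\lesssim\log N,\qquad
 \|e^{-s_1\Omega}\eta(s_1)\|_\infty\leqslant N^{-\kappa}.
\]

On $[s_1,2s_1]$ we compare $\eta$ with the linear dynamics started from $\eta(s_1)$. By
Mehler's formula, the squared $L^2(\gamma_m)$ norm of the transition density of the
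linear dynamics is at most
\[
 \exp\big(\|e^{-s_1\Omega}\eta(s_1)\|_2^2\big)
 \prod_{k\neq0}\big(1-e^{-4s_1\omega(k)}\big)^{-1/2}
 \leqslant\exp\big(N^{1-2\kappa}+CNs_1^{-1/2}\big).
\]
Switch off the drift $\lambda\mathsf B(v,v)$ as soon as the bound on $v$ is violated.
Its energy on $[s_1,2s_1]$ is then $\lesssim N^\beta\log^4N$. Girsanov's theorem and two
applications of the Cauchy--Schwarz inequality give, for all Borel sets $A$,
\[
 \P(\eta(2s_1)\in A,\mathcal G')\leqslant\exp(CN^{1-2\kappa})\,\gamma_m(A)^{1/4}.
\]
Let $A$ be the union of the complement of $\cO/2$ and the set where the density of this
measure exceeds $\exp(N^{1-\kappa})$. Gaussian tail bounds give
\begin{equation}\label{eq:tail}
 \gamma_m(E_m\setminus\cO/2)\leqslant e^{-c_0N}
\end{equation}
for large $N$, with $c_0>0$ depending only on $\delta$. Hence
$\gamma_m(A)\leqslant2\exp(-N^{1-\kappa})$, and we take
$\mathcal G=\mathcal G'\cap\{\eta(2s_1)\notin A\}$.
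\end{proof}

\subsection{The killed process}

\begin{proposition}\label{prop:density}
Let $c=c_0/8$. Then $\P(T_N^*\leqslant e^{cN})\to0$. Moreover, for every $M'$ there
exists $C$ such that, uniformly in $t\in[1,e^{cN}]$ and in Borel sets $A\subset E_m$,
\[
 \P\Big(\eta(t/\eps^2)\in A,\ \sup_{t'\leqslant1}\|u_N(t')\|_{\CC^{-\beta}}\leqslant M'\Big)
 \leqslant C\gamma_m(A)^{1/4}+o(1).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:w}, from time $2s_1$ on $\eta$ is a diffusion on $E_m$ with generator
$L_s=L+\langle R'_s,\partial\rangle$, where $\sup_\cO\|R_s'\|_2\leqslant N^{-1}$. It has
smooth coefficients and is uniformly elliptic. Restrict it to $\mathcal G$, kill it when
it leaves $\cO$, and let $f_s$ be its density with respect to $\Gamma$. This is the weak
solution of the forward equation with Dirichlet boundary conditions, and $f_s\in H^1_0$
for almost all $s$. By~\eqref{eq:dec} and Proposition~\ref{prop:R},
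\begin{align*}
 \frac{\dd}{\dd s}\int f_s^2\,\dd\Gamma
 &=-2\cD(f_s)+2\int f_s\langle R+R_s',\partial f_s\rangle\,\dd\Gamma\\
 &\leqslant-\tfrac12\cD(f_s)+CN^{-2}\int f_s^2\,\dd\Gamma.
\end{align*}
Put $Y=\log\int f_s^2\,\dd\Gamma$ and $\tilde f=e^{-Y/2}f_s$. Since
$\int f_s\,\dd\Gamma\leqslant1$, Jensen's inequality gives
$\int\tilde f^2\log\tilde f^2\,\dd\Gamma\geqslant Y$. In the macroscopic time
$t=\eps^2s$, Lemma~\ref{lem:lsi} then yields
\begin{equation}\label{eq:ode}
 \dot Y\leqslant C-C^{-1}Y.
\end{equation}
Initially $Y\leqslant2N^{1-\kappa}+C$, by Lemmas~\ref{lem:layer} and~\ref{lem:exp}. So
$Y\lesssim N^{1-\kappa}$ at all times.

To estimate the exit probability, take a smooth even $\vartheta\geqslant0$ that vanishes
on $[-1/2,1/2]$ and equals $1$ outside $(-1,1)$. Let
\[
 \Psi(\eta)=\vartheta\big(\|\eta\|_2/(4\sqrt N)\big)+\sum_x\vartheta(\lambda\eta_x/\delta).
\]
Then $\Psi=0$ on $\cO/2$, $\Psi\geqslant1$ on $\partial\cO$, and $|L_s\Psi|\leqslant N^C$
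on $\cO$. By It\^o's formula, the probability that $\mathcal G$ occurs and $\eta$ leaves
$\cO$ during $[2s_1,S]$ is at most
\[
 N^CS\,\sup_s\|f_s\|_{L^2(\Gamma)}\,\Gamma(\cO\setminus\cO/2)^{1/2}
 \leqslant S\,e^{-c_0N/4+o(N)},
\]
where we used Lemma~\ref{lem:exp} and~\eqref{eq:tail}. This tends to $0$ for
$S=\eps^{-2}e^{cN}$. As long as $\eta\in\cO$ there is no explosion, so the first claim
follows.

For the second claim, write $\eta=\check r(v-w)+(1-\phi)\eta$. If $\eta\in\cO$ and
$\|u_N\|_{\CC^{-\beta}}\leqslant M'$, then Parseval's identity and the embedding
$\CC^{-\beta}\subset H^{-1}$ give $\|\sigma^{-1}\eta\|_2<KN$ for some $K=K(M')$. So we
may repeat the argument, and until $t=1$ kill the process also when it leaves the convex
set $\{\|\sigma^{-1}\eta\|_2<KN\}$. On this time interval the second bound in
Lemma~\ref{lem:lsi} improves~\eqref{eq:ode} to
\[
 \dot Y\leqslant C-C^{-1}(Y\vee0)^2.
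\]
Since $2s_1\eps^2\to0$, we get $Y\leqslant C$ at $t=1$, whatever the initial value of
$Y$. By~\eqref{eq:ode} this bound persists for all $t\geqslant1$. Finally
\[
 \int_Af_s\,\dd\Gamma\leqslant e^{Y/2}\,\Gamma(A\cap\cO)^{1/2}\lesssim\gamma_m(A)^{1/4}
\]
by Lemma~\ref{lem:exp}. The events that we discarded have probability $o(1)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditioning on $u_0^N$, Proposition~\ref{prop:density} gives $\P(T_N^*>e^{cN})\to1$.
We collect three further facts.

\emph{Tightness.} Under $\gamma_m$, the field $(2\lambda)^{-1}(r\eta)(\cdot/\eps)$ is
Gaussian, with a bounded average and with independent Fourier modes of bounded variance.
It is therefore bounded in probability in $\CC^{-\beta'}$ for every $\beta'>1/2$. By
Theorem~\ref{thm:GP}, $\sup_{t\leqslant1}\|u_N(t)\|_{\CC^{-\beta}}$ is asymptotically
bounded in probability. So Proposition~\ref{prop:density} and~\eqref{eq:w} give
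\begin{equation}\label{eq:tight}
 \lim_{K\to\infty}\limsup_{N\to\infty}\sup_{1\leqslant t\leqslant e^{cN}}
 \P\big(\|u_N(t)\|_{\CC^{-\beta'}}>K\big)=0.
\end{equation}
Letting $N\to\infty$ for fixed $t$, we see that $(u(t))_{t\geqslant1}$ is also bounded
in probability in $\CC^{-\beta'}$.

\emph{Restarting.} Write $u_N^a$ and $u^a$ for the solutions with initial condition $a$.
Let $1/2<\beta''<\beta'<1$. Let $a_N,a_N'$ be independent of the noise and bounded in
probability in $\CC^{-\beta''}$, and assume that $a_N-a_N'\to0$ in probability in
$\CC^{-\beta'}$. Then for every $S$
\begin{equation}\label{eq:restart}
 \sup_{t\leqslant S}\big\|u_N^{a_N}(t)-u^{a_N'}(t)\big\|_{\CC^{-\beta'}}\to0
 \quad\text{in probability.}
\end{equation}
Indeed, by conditioning it suffices to consider deterministic data. Along subsequences
$a_N$ and $a_N'$ converge to a common limit in $\CC^{-\beta'}$, by compactness. So we can
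apply Theorem~\ref{thm:GP} and the continuity of $a\mapsto u^a$.

\emph{Synchronization.} Rosati~\cite[Theorem~3.4 and its application to white
noise]{Ros} proved that for two solutions $h,h'$ of the periodic KPZ equation with the
same noise, the oscillation of $h(S)-h'(S)$ tends to zero almost surely as $S\to\infty$,
uniformly over continuous initial conditions. If $\tilde u$ solves~\eqref{eq:sbe} with
$c_*=0$ and has average zero, then $\bar a+\tilde u(t,x+(2\bar a+4c_*)t)$
solves~\eqref{eq:sbe} with a sheared noise, which is again white. Therefore, for all
$\alpha>0$,
\begin{equation}\label{eq:sync}
 \lim_{S\to\infty}\ \sup_{a,a'\in\CC^{-\beta}:\ \bar a=\bar a'}
 \P\big(\|u^a(S)-u^{a'}(S)\|_{\CC^{-1}}>\alpha\big)=0.
\end{equation}

Times $t\leqslant1$ are covered by Theorem~\ref{thm:GP}, so consider an arbitrary
sequence $t_N\in[1,e^{cN}]$. We claim that $u_N(t_N)-u(t_N)\to0$ in probability in
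$\CC^{-1}$. Along bounded subsequences this is again Theorem~\ref{thm:GP}, so assume
that $t_N\to\infty$. Fix $S$ and let
\[
 a_N=u_N(t_N-S),\qquad a_N'=a_N-\bar u_0^N+\bar u_0.
\]
The spatial average is conserved, so $a_N'$ has the same average as $u(t_N-S)$. Start
the continuous equation at time $t_N-S$ from $a_N'$. By~\eqref{eq:tight}
and~\eqref{eq:restart}, its difference from $u_N$ at time $t_N$ vanishes as
$N\to\infty$. By~\eqref{eq:sync}, its difference from $u(t_N)$ is small in probability
for large $S$, uniformly in $N$. This proves the claim.

Interpolating with the tightness bounds, we get $u_N(t_N)-u(t_N)\to0$ in probability in
$\CC^{-\beta'}$ for every $\beta'>1/2$. A last application of~\eqref{eq:restart}, at time
$t_N$, extends the convergence to $[t_N,t_N+T]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For fixed $\bar u_0$, the law of $\bar u_0+2^{-1/2}\zeta$ is invariant
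for~\eqref{eq:sbe}. This follows from the invariance of the white noise~\cite{BG,GP},
the conservation of the average and the shear transformation above.
By~\eqref{eq:sync} and tightness, $u(t_N)$ converges to this law in $\CC^{-\beta'}$. Now
apply Theorem~\ref{thm:main}.
\end{proof}

\section{Explosion}\label{sec:explosion}

For the scheme of Theorem~\ref{thm:explosion}, the process
$U_x(s)=\eps u_N(\eps^2s,\eps x)$ solves
\begin{equation}\label{eq:U}
 \dd U_x=(U_{x+1}-2U_x+U_{x-1}+U_x^2-U_{x-1}^2)\,\dd s+\sqrt\eps\,\dd(W_x-W_{x-1}).
\end{equation}
We first show that the noise can create an unstable spike at a cost of order $N$.

\begin{lemma}\label{lem:spike}
For every $K$ there exists $C_K$ such that, if $N\geqslant5$ and
$\|U(0)\|_\infty\leqslant K$, then $U$ explodes by time $2$ with probability at least
$e^{-C_KN}$.
\end{lemma}

\begin{proof}
Let $A$ be large, and let $\psi$ take the values $A,3A/4,A/2,A/4$ at the sites $0,1,2,3$
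and vanish elsewhere. Its backward difference is
$\psi'=A\one_0-\frac A4\one_{\{1,2,3,4\}}$. Choose $s_0\leqslant1$ so small that $s_0$
times the drift in~\eqref{eq:U} is bounded by $1$ on $\{\|U\|_\infty\leqslant K+A+2\}$.
By the Cameron--Martin theorem the event
\[
 \sup_{s\leqslant2}\big\|\sqrt\eps\,W(s)-\min(s/s_0,1)\,\psi\big\|_\infty\leqslant1/4
\]
has probability at least $e^{-CN}$. On this event $U=V+X$, where
$\|X\|_\infty\leqslant1/2$, $\|V(s_0)-\psi'\|_\infty\leqslant K+1$, and on $[s_0,2]$
\[
 \dot V_x=V_x^2-V_{x-1}^2+O(1+\|V\|_\infty).
\]
Let $\alpha_0=1$, $\alpha_1=3/4$, $\alpha_2=1/2$, and $\alpha_x=1/3$ at all other sites.
For large $A$, the vector $V(s_0)$ lies in the set
\[
 \{V_0>A/2,\ |V_x|<\alpha_xV_0\text{ for all }x\neq0\}.
\]
On the closure of this set $\dot V_0\geqslant\frac89V_0^2-CV_0\geqslant\frac12V_0^2$. On
the faces $V_x=\alpha_xV_0$ and $V_x=-\alpha_xV_0$ we have, respectively,
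\begin{align*}
 \alpha_x\dot V_0-\dot V_x&\geqslant\big(\tfrac89\alpha_x-\alpha_x^2\big)V_0^2-CV_0,\\
 \alpha_x\dot V_0+\dot V_x&\geqslant
 \big(\tfrac89\alpha_x+\alpha_x^2-\alpha_{x-1}^2\big)V_0^2-CV_0.
\end{align*}
All the coefficients of $V_0^2$ exceed $1/10$. So for large $A$ the solution cannot leave
the set, and $V_0$ explodes within time $4/A\leqslant1$.
\end{proof}

To rule out an escape to infinity in infinite time we need a Liouville theorem.

\begin{lemma}\label{lem:liouville}
If $N$ is odd, the only bounded solution $V\colon\R\to\R^{\Z_N}$ of
$\dot V_x=V_x^2-V_{x-1}^2$ with $\sum_xV_x=0$ is $V=0$.
\end{lemma}

\begin{proof}
Suppose that $V\neq0$, and let $M_\pm=\max_x(\pm V_x)>0$. Almost everywhere
\[
 \dot M_+\geqslant M_+^2-\|V\|_\infty^2,\qquad\dot M_-\leqslant\|V\|_\infty^2-M_-^2.
\]
While $M_+\leqslant M_-$, the norm $\|V\|_\infty=M_-$ is nonincreasing. While $M_+>M_-$,
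we have $\dot M_+\geqslant0$ and $\dot M_+-\dot M_-\geqslant-(M_++M_-)(M_+-M_-)$, so the
strict inequality persists at all later times. Thus $\|V\|_\infty$ is first
nonincreasing and then nondecreasing, where either phase may be empty. In particular it
has a positive limit at $+\infty$ or at $-\infty$.

A limit of time translates of $V$ is then a solution $V'$ with constant norm $\alpha>0$.
If $|V_x'(0)|=\alpha$, then $(V_x')^2$ is maximal at time $0$. Hence $\dot V_x'(0)=0$,
that is $|V'_{x-1}(0)|=\alpha$. By induction all entries of $V'(0)$ are $\pm\alpha$. An
odd number of such entries cannot sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explosion}]
Fix $K$, and consider the successive visits of $U$ to $\{\|U\|_\infty\leqslant K\}$,
waiting two units of time after each visit. By Lemma~\ref{lem:spike} and the strong
Markov property, their expected number is at most $e^{C_KN}$. For $K=2\pi$ this gives
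the bound on the occupation time. Since $K$ is arbitrary, it also shows that almost
surely $\|U(s)\|_\infty\to\infty$ on $\{T_N^*=\infty\}$.

Almost surely there are infinitely many integers $n$ for which $\|W(s)-W(n)\|_\infty$
is at most $1$ on $[n,n+1]$. Fix such a realization and suppose that $T_N^*=\infty$. We
rescale in the spirit of~\cite{PQS}. For these $n$, let $s_n$ maximize
$\operatorname{dist}(s,\Z)\|U(s)\|_\infty$ on $[n,n+1]$. Put
$d_n=\operatorname{dist}(s_n,\Z)$ and $A_n=\|U(s_n)\|_\infty$. Then $d_nA_n\to\infty$,
and $\|U(s)\|_\infty\leqslant2A_n$ for $|s-s_n|\leqslant d_n/2$.

Consider the functions $s\mapsto A_n^{-1}U(s_n+s/A_n)$. In the integral form of their
equation, the linear term and the noise vanish as $n\to\infty$, and so does the
conserved sum of their entries. A subsequence therefore converges locally uniformly to
a bounded solution $V$ of $\dot V_x=V_x^2-V_{x-1}^2$ on $\R$, with $\sum_xV_x=0$ and
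$\|V(0)\|_\infty=1$. This contradicts Lemma~\ref{lem:liouville}, so $T_N^*<\infty$
almost surely.

Finally, $\|u_N\|_{L^\infty}\lesssim N^\beta\|u_N\|_{\CC^{-\beta}}$, and
$(u(t))_{t\geqslant1}$ is bounded in probability in $\CC^{-\beta}$. Uniformly in
$t\geqslant1$ we thus have
\[
 \P\big(\|u_N(t)-u(t)\|_{\CC^{-\beta}}\leqslant1\big)
 \leqslant\P\big(\max_{\T_N}|u_N(t)|\leqslant N\big)+o(1).
\]
The last claim now follows from the bound on the occupation time.
\end{proof}

\appendix
\section{Bounds on the symbols}\label{app}

Here we prove Lemma~\ref{lem:symbols}. We write $O_\A$ for bounds in the norm of $\A$.
We repeatedly use a consequence of~\eqref{eq:bern}: on functions supported in
$\operatorname{supp}\chi_j$, a factor $d(k_l)$ or $\hat\sigma(k_l)$ gains $2^{-j}$ in
$\A$, and on functions supported in $\operatorname{supp}\rho_j$, the factor $1/\Lambda$
costs $2^{2j}$.

\paragraph{The cubic potential.}
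By Lemma~\ref{lem:hodge} the symbol of $G_1$ is
\[
 g_3=\Sym[d(-k_0)\tilde b]/\Lambda,\qquad
 \tilde b=q(k_0)\,b(k_1,k_2)=\sum_{y\in\Z^2}b_ye^{\ii y\cdot k},
\]
where $\tilde b(0)=1$ and $\sum_y|y||b_y|<\infty$. Near the origin of $\Sigma_2$, every
symmetric linear form vanishes, and every symmetric quadratic form is a multiple of
$\sum_lk_l^2$. The first fact shows that the numerator of $g_3$ is $O(|k|^2)$ and that
its gradient is $O(|k|)$. Hence
\begin{equation}\label{eq:g3}
 |g_3|\lesssim1,\qquad|\nabla g_3|\lesssim1/|k|.
\end{equation}
Define linear forms and a summable sequence by
\[
 l_j(k)=\ii\sum_{|y|\leqslant2^j}b_y\,y\cdot k,\qquad
 t_j=2^{-j}+\sum_{y\neq0}|b_y||y|\min\big(2^{-j}|y|,\,2^j/|y|\big).
\]
Taylor's formula gives $\chi_j(e^{\ii y\cdot k}-1-\ii y\cdot k)=O_\A(2^{-2j}|y|^2)$ for
$j\geqslant1$. We use this for $|y|\leqslant2^j$, and the trivial bound on
$e^{\ii y\cdot k}-1$ for the other $y$. This yields
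$\chi_j(\tilde b-1-l_j)=O_\A(2^{-j}t_j)$. The $l_j$ are bounded, and
$|l_{j+1}-l_j|\lesssim t_j$.

Since $\Lambda=\sum_lk_l^2+O(|k|^4)$, there are numbers $a_j$, affine in $l_j$, such that
the $C^4$ function $\Sym[d(-k_0)(1+l_j)]-a_j\Lambda$ is $O(|k|^3)$. By~\eqref{eq:bern}
we conclude that
\[
 \|\rho_j(g_3-a_j)\|_\A+|a_{j+1}-a_j|\lesssim t_j.
\]
For $j=0$ this holds trivially with $a_0=0$. Summation by parts gives, away from the
origin,
\begin{equation}\label{eq:parts}
 \chi_j(g_3-a_j)=\sum_{j'\geqslant j}\rho_{j'}(g_3-a_{j'})
 +\sum_{j'>j}\chi_{j'}(a_{j'}-a_{j'-1}).
\end{equation}
For $j=0$ this shows that $g_3$ extends to an element of $\A$. Changing the value of a
lattice symbol at the origin changes the $\ell^1$ norm of its kernel by a bounded
amount, so part (a) follows.

Let $\hat E=3\hat\sigma(k_0)g_3$ be the symbol of $\partial G_1$.
Multiplying~\eqref{eq:parts} by $3\hat\sigma(k_0)$, we get
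\begin{equation}\label{eq:E}
 \chi_j\hat E=3a_j\chi_j\hat\sigma(k_0)+O_\A(2^{-j}\bar t_j),\qquad
 \bar t_j=\sum_{j'\geqslant j}2^{j-j'}t_{j'}.
\end{equation}
The sequence $(\bar t_j)$ is summable.

\paragraph{The quartic potential.}
We have $\partial^*\cA_1\equiv F-\partial G_1$, and this field has the symbol
$\hat J=b-\hat E$. We regard $\hat J$ and $\hat E$ as functions of $(k_1,k_2)$. By the
antisymmetry of $\cA_1$,
\[
 \partial^*(\cM_1\nabla G_1)=\partial^*(\cA_1\partial G_1)
 =-\langle\partial^*\cA_1,\partial G_1\rangle.
\]
The product formula and Lemma~\ref{lem:hodge} now give
\begin{align}
 \Lambda g_4&=-\Sym\big[\hat J(k_0,k_1)\,\hat E(k_2,k_3)\big],\label{eq:g4}\\
 2\omega(k)g_2(k)&=-4\Sym\frac1N\sum_p\hat J(k,p)\,\hat E(-k,-p).\label{eq:g2}
\end{align}
In~\eqref{eq:g2} we parametrize $\Sigma_1$ by $(k,-k)$, and $p$ runs over the lattice
frequencies.

Since $b\in\A^1$, estimate~\eqref{eq:E} shows that $\chi_j(\hat J-1)$ and $\chi_j\hat E$
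are $O_\A(2^{-j})$. Let $j\geqslant3$. On the support of $\chi_j$ in $\Sigma_3$, both
triples of frequencies in~\eqref{eq:g4} lie in $\{\chi_{j-2}=1\}$. Using~\eqref{eq:E}
once more, together with $\hat\sigma(k)=\ii k+O(k^2)$ and~\eqref{eq:bern}, we obtain
\[
 \chi_j\,\hat J(k_0,k_1)\,\hat E(k_2,k_3)=3\ii a_{j-2}\,\chi_j\,(k_0+k_1)
 +O_\A\big(2^{-j}\bar t_{j-2}+2^{-2j}\big).
\]
The linear term disappears under symmetrization. Dividing by $\Lambda$, we get
$\|\rho_jg_4\|_\A\leqslant2^j\tau_j$ with a summable sequence $(\tau_j)$. For $j<3$ the
bound is trivial, because $\hat J,\hat E\in\A$.

\paragraph{The quadratic potential.}
By the definition of $g_3$ we have $\Sym[\hat\sigma(-k_0)\hat J]=0$. With $p'=-k-p$ this
reads
\[
 \hat\sigma(-p')\hat J(k,p)+\hat\sigma(-p)\hat J(k,p')=-\hat\sigma(-k)\hat J(p,p').
\]
Insert $\hat E(-k,-p)=3\hat\sigma(-p')g_3(-k,-p,-p')$ in~\eqref{eq:g2}, and symmetrize
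the sum in $p$ and $p'$. This gives, at the lattice points,
\[
 2\omega(k)g_2(k)=3\big[\hat\sigma(-k)\,\mathfrak m(k)+\hat\sigma(k)\,\mathfrak m(-k)\big],
 \qquad\mathfrak m(k)=\frac1N\sum_p\hat J(p,p')\,g_3(-k,-p,-p').
\]
We use this formula to extend $g_2$ to all $k\neq0$. By~\eqref{eq:g3}, the function
$\hat J$ is Lipschitz and $\mathfrak m$ is bounded. For $|k|\geqslant1/(4N)$ we also get
\begin{align*}
 |\mathfrak m'(k)|&\lesssim\frac1N\sum_p\frac1{|k|+|p|}\lesssim\log\frac{10}{|k|},\\
 |\mathfrak m(k)-\mathfrak m(-k)|&\lesssim\frac1N\sum_p\min\Big(1,\frac{|k|}{|p|}\Big)
 \lesssim|k|\log\frac{10}{|k|}.
\end{align*}
Since $\hat\sigma(k)+\hat\sigma(-k)=O(k^2)$, it follows that
$|g_2(k)|+|k||g_2'(k)|\lesssim\log(10/|k|)$ in this range. By~\eqref{eq:bern} in one
dimension, $\|\rho_jg_2\|_\A\lesssim1+j$ for $2^j\leqslant N$. Summing over $j$ gives the
bound $O(\log^2N)$ and completes the proof of part (b).\qed

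\end{document}
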